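# An elementary proof of terminality and factoriality for Hamiltonian reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellamy and Schedler proved that the Hamiltonian reduction attached to a 3-large representation of a reductive group $G$ is terminal, is $\mathbb Q$-factorial exactly when $G$ has finite abelianization, and is locally factorial when $G$ is perfect. We give a short direct proof, valid for 2-large representations. Terminality is obtained by lifting an exceptional divisor to the zero fibre of the moment map, where largeness bounds the rank of the symplectic form. The proof uses neither a symplectic slice theorem nor the theorems of Flenner and Namikawa.

## 1. Introduction

We work over $\mathbb C$. Let $G$ be a reductive group, possibly disconnected, with Lie algebra $\mathfrak g$ and abelianization $G_{\rm ab}$. Let $V$ be a finite-dimensional representation, with quotient $\pi:V\to V/\!/G$.

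A closed orbit is *principal* if its stabilizer has the least dimension, and then the fewest components, among closed orbits. These stabilizers are all conjugate to one subgroup $H$, and the principal orbits form a dense open subset $U\subset V/\!/G$. Put $V^\circ=\pi^{-1}(U)$ and $V_{(r)}=\{v:\dim G_v=r\}$. The representation is **$k$-large** if

$$H \text{ is finite},\qquad \operatorname{codim}(V\setminus V^\circ)\ge k,\qquad \operatorname{codim}V_{(r)}\ge r+k\ \ (r\ge1).$$

The moment map $\mu:V\times V^*\to\mathfrak g^*$ is given by $\mu(v,\lambda)(x)=\lambda(xv)$. Put

$$N=\mu^{-1}(0),\qquad \xi:N\to X=N/\!/G .$$

**Theorem.** *Let $V$ be $k$-large with $k\ge2$.*

- **(a)** *$X$ is a normal irreducible variety with terminal, symplectic singularities. Every exceptional divisor lying over the singular locus has discrepancy at least $k-1$.*
- **(b)** *$X$ is $\mathbb Q$-factorial if and only if $G_{\rm ab}$ is finite.*
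- **(c)** *If $G$ is perfect, then $\mathbb C[X]$ is a unique factorization domain. In particular $X$ is locally factorial.*

The case $k=3$ contains the main theorem of Bellamy and Schedler [BS, Theorem 1.2].

### Previous proofs

Herbig, Schwarz and Seaton [HSS] proved that, for 3-large $V$, the variety $X$ has symplectic singularities in the sense of [Be] and is smooth in codimension three. Bellamy and Schedler deduced terminality from this by Namikawa's theorem [Na]. They proved (b) and (c) using the factoriality of $N$ and a variant of Drezet's local criterion.

The simplest and most general treatment we know is that of Fu and Liu [FL], for 2-large actions on smooth affine varieties. They identify a large open subset of $X$ with $T^*U$. They prove the sufficient conditions in (b) and (c), under hypotheses on units and the Picard group, and give a partial converse. Their proof of terminality [FL, §§3–4] has four ingredients:

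1. the Hamiltonian slice theorem;
2. dimension estimates for fixed loci of stabilizers, following [HSS], which show that $X$ is smooth in codimension three;
3. Flenner's extension theorem for differential forms [Fl];
4. Namikawa's theorem, whose proof uses rationality of the singularities and mixed Hodge theory.

### What is new

The new contribution is a proof of (a) that needs none of these four ingredients and does not replace them by other deep results. The variety $N$ is the union of the conormal bundles of the orbits in $V$, and these are Lagrangian. Largeness says that the non-principal orbits move in small families, so the symplectic form has small rank over them (Lemma 1). An exceptional divisor can be lifted to $N$, and one coordinate computation then bounds its discrepancy (Proposition 3). The bound $k-1$ is a by-product that we have not seen stated before.

The remaining steps are known arguments, given in full so that the proof is complete. Lemma 2 follows [HSS] and [FL]. Section 4 is the classical description of divisors on a quotient by semi-invariants; compare [KKV]. The idea of testing a divisor by the rank of the 2-form on it comes from [Na, §1], where the rank is bounded by Hodge theory. For earlier work on descending regular forms along reductive quotients, see [Br].

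### Standard facts used

Besides textbook algebraic geometry, we use two facts from invariant theory.

**(Q)** The quotient map $Z\to Z/\!/G$ of an affine $G$-variety is surjective, and it sends closed $G$-stable sets to closed sets. Its formation commutes with base change. If $Z$ is normal and irreducible, so is $Z/\!/G$. See [MFK, Ch. 0 §2 and Ch. 1 §2].

**(L)** If $H$ is finite, then $U$ is smooth, and $\pi:V^\circ\to U$ is a smooth morphism whose fibres are single closed orbits $G/H$. This is Luna's description of the principal stratum [Lu, III].

From now on $V$ is $k$-large with $k\ge 2$, and

$$m=\dim V,\qquad d=\dim G,\qquad n=m-d=\dim U .$$

We write $\Omega=d\left(\sum\lambda_i\,dv_i\right)$ for the symplectic form on $V\times V^*$. Restriction of a form to a subvariety always means pullback.

## 2. The zero fibre

The fibre of $N$ over $v\in V$ is the annihilator $(\mathfrak gv)^\perp\subset V^*$. It has dimension $n+\dim G_v$. Hence $N^\circ=N\cap(V^\circ\times V^*)$ is a vector bundle of rank $n$ over $V^\circ$. It is a smooth irreducible open subscheme of $N$, of dimension $m+n$.

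**Lemma 1.** *The set $N\setminus N^\circ$ is a finite union of smooth locally closed subvarieties $N_S$ such that*

$$\dim N_S\le m+n-k\qquad\text{and}\qquad \Omega^{\,n-k+1}|_{N_S}=0 .$$

*Proof.* For each $r\ge0$, partition $V_{(r)}\setminus V^\circ$ into finitely many smooth, equidimensional, locally closed, $G$-stable subsets $S$, by repeatedly removing the top-dimensional part of the smooth locus. Largeness gives $\dim S\le m-r-k$, both for $r=0$ and for $r\ge1$. The set $N_S=N\cap(S\times V^*)$ is a vector bundle of rank $n+r$ over $S$. So it is smooth, of dimension at most $m+n-k$.

Through each point $(v,\lambda)$ of $N_S$ passes the conormal bundle $N\cap(Gv\times V^*)$ of the orbit $Gv$. This bundle lies in $N_S$, has dimension $m$, and is isotropic because $\sum\lambda_i\,dv_i$ vanishes on it. So every tangent space of $N_S$ contains an isotropic subspace of codimension at most $n-k$. Hence $\Omega|_{N_S}$ has rank at most $2(n-k)$ at every point. ∎

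The projection $N\to V$ induces a morphism $X\to V/\!/G$. Let $X^\circ$ be the preimage of $U$, so that $\xi^{-1}(X^\circ)=N^\circ$.

**Lemma 2.** *The schemes $N$ and $X$ are normal and irreducible, and $X\setminus X^\circ$ has codimension at least $2$. Moreover $X^\circ\cong T^*U$, and the canonical symplectic form $\omega$ of $T^*U$ satisfies $\xi^*\omega=\Omega|_{N^\circ}$.*

*Proof.* Since $N$ is cut out by $d$ equations, each of its components has dimension at least $2m-d=m+n$. By Lemma 1, $N^\circ$ is therefore dense, with complement of codimension at least $k$. So $N$ is an irreducible complete intersection that is smooth in codimension one. It is normal by Serre's criterion, and $X$ is normal and irreducible by (Q).

By (L), the differential of $\pi$ at $v\in V^\circ$ is surjective with kernel $\mathfrak gv$. Pulling back covectors thus gives an isomorphism $V^\circ\times_UT^*U\cong N^\circ$. It is equivariant, with $G$ acting on the first factor, and it matches the tautological 1-forms. Taking quotients gives $X^\circ\cong T^*U$ and $\xi^*\omega=\Omega|_{N^\circ}$.

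In particular $\dim X=2n$. The map $\xi$ is surjective, and its fibres have dimension at least $\dim N-\dim X=d$. Therefore

$$\dim(X\setminus X^\circ)\le(m+n-k)-d=2n-k .\qquad ∎$$

## 3. Terminality

**Proposition 3.** *Let $\rho:Y\to X$ be a birational morphism from a smooth variety. Let $E\subset Y$ be a prime divisor with $\rho(E)\cap X^\circ=\varnothing$. Then the rational 2-form $\eta=\rho^*\omega$ has no pole along $E$, and $\eta^n$ vanishes along $E$ to order at least $k-1$.*

*Proof.* Shrink $Y$ around the generic point of $E$. We may then assume that $Y$ is affine, that $E$ is smooth with ideal $(t)$, and that $\rho$ maps $Y_0=Y\setminus E$ isomorphically onto an open subset of $X^\circ$.

**Step 1: lift $E$ to $N$.** The variety $Y_0\times_XN$ is isomorphic to a nonempty open subset of $N$. Its closure $M_0$ in $Y\times N$ is therefore irreducible. It is also $G$-stable, where $G$ acts trivially on $Y$.

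By (Q), the image of $M_0$ in $(Y\times N)/\!/G=Y\times X$ is closed. This image contains the graph of $\rho|_{Y_0}$, so it contains the graph of $\rho$. Thus $M_0\to Y$ is surjective.

Let $M$ be the normalization of $M_0$. The two projections give a commutative square with $q$ surjective:

$$\begin{array}{ccc}M&\xrightarrow{\ \phi\ }&N\\ {\scriptstyle q}\big\downarrow&&\big\downarrow{\scriptstyle \xi}\\ Y&\xrightarrow{\ \rho\ }&X .\end{array}$$

Some irreducible component $F$ of the hypersurface $q^{-1}(E)=\{q^*t=0\}$ dominates $E$. By Lemma 2,

$$q^*\eta=\phi^*\Omega \tag{1}$$

over $Y_0$, and hence as rational forms on $M$. The right side is regular on the smooth locus of $M$, because $\Omega$ is regular on all of $V\times V^*$.

**Step 2: there is no pole.** Take a general point $z\in F$. At $z$, both $F$ and the normal variety $M$ are smooth, and $F\to E$ is a submersion. Near $z$, the function $q^*t$ is a unit times the $e$-th power of a local equation of $F$, for some $e\ge1$. Extracting an $e$-th root of the unit, we get $q^*t=s^e$ with $s$ an analytic local equation of $F$.

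Choose analytic coordinates $(t,y)$ on $Y$ at $q(z)$. Since $F\to E$ is a submersion, $(s,q^*y)$ extends to a coordinate system $(s,y,w)$ at $z$. In these coordinates

$$q(s,y,w)=(s^e,y).$$

Expand $\eta$ as a Laurent series in $t$, with coefficients $\alpha_j,\beta_j$ that are holomorphic forms in the variables $y$ alone. Then

$$\eta=\sum_j t^j\,(\alpha_j+dt\wedge\beta_j),\qquad q^*\eta=\sum_j\left(s^{ej}\alpha_j+e\,s^{e(j+1)-1}\,ds\wedge\beta_j\right).$$

For $j<0$ both exponents of $s$ are negative, and terms with different $j$ cannot cancel. Since $q^*\eta$ is regular by (1), we get $\alpha_j=\beta_j=0$ for $j<0$. So $\eta$ has no pole along $E$, and

$$\eta=\alpha_0+dt\wedge\beta_0+t\gamma \tag{2}$$

for some holomorphic 2-form $\gamma$.

**Step 3: the order of vanishing.** The set $\xi\phi(F)\subset\rho(E)$ misses $X^\circ$, so $\phi(F)\subset N\setminus N^\circ$. Hence $\phi$ maps a dense open subset of $F$ into one of the varieties $N_S$ of Lemma 1, and $(\phi^*\Omega)^{n-k+1}|_F=0$.

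By (1) and (2), the restriction of $\phi^*\Omega$ to $F=\{s=0\}$ is $\alpha_0$, written in the coordinates $(y,w)$. Therefore

$$\alpha_0^{\,n-k+1}=0 .$$

Now expand the $n$-th power of (2). A nonzero term has at most $n-k$ factors $\alpha_0$ and at most one factor $dt\wedge\beta_0$. So it has at least $k-1$ factors $t\gamma$, and $t^{k-1}$ divides $\eta^n$. ∎

**Proof of (a).** By Lemma 2, $X$ is normal, and $\omega^n$ is a nowhere vanishing top form on an open set whose complement has codimension at least $2$. So $\omega$ extends to a symplectic form on the smooth locus of $X$, and $K_X=\operatorname{div}(\omega^n)=0$ is Cartier.

Let $\rho:Y\to X$ be any resolution and $E\subset Y$ an exceptional prime divisor. The discrepancy of $E$ is $\operatorname{ord}_E(\rho^*\omega^n)$. There are two cases.

- If $\rho(E)$ meets the smooth open set $X^\circ$, then $\rho^*\omega$ has no pole along $E$. The discrepancy is the order along $E$ of the Jacobian of $\rho$, which is positive because $\rho$ contracts $E$.
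- If $\rho(E)$ misses $X^\circ$, which is the case whenever $E$ lies over the singular locus, apply Proposition 3. Again $\rho^*\omega$ has no pole along $E$, and the discrepancy is at least $k-1\ge1$.

Thus $X$ is terminal. The form $\rho^*\omega$ also has no pole along non-exceptional divisors, since these meet $\rho^{-1}(X^\circ)$. So it is regular on $Y$, and $X$ has symplectic singularities. ∎

## 4. Factoriality

Write $\widehat G=\operatorname{Hom}(G,\mathbb C^\times)$.

**Proposition 4.** *We have $\operatorname{Cl}(X)\cong\{\chi\in\widehat G:\chi|_H=1\}$, and every Cartier divisor on $X$ is principal.*

*Proof.* The class group is unchanged by removing a closed subset of codimension at least $2$, and by passing to the total space of a vector bundle [Fu, Theorem 3.3]. So Lemma 2 gives

$$\operatorname{Cl}(X)=\operatorname{Cl}(T^*U)=\operatorname{Cl}(U).$$

By (L) and the bound $\operatorname{codim}(V\setminus V^\circ)\ge2$, pullback identifies the divisors on $U$ with the $G$-invariant divisors on $V$. The ring $\mathbb C[V]$ is factorial and its units are constant. So the invariant divisors on $V$ are exactly the divisors of nonzero rational semi-invariants $f$, that is, functions with $f(gv)=\chi(g)f(v)$ for some $\chi\in\widehat G$. The divisor determines $f$ up to a scalar.

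The corresponding divisor on $U$ is principal if and only if $f\in\mathbb C(U)=\mathbb C(V)^G$, that is, if and only if $\chi=1$. So $\operatorname{Cl}(U)$ is the group of those $\chi$ that occur as weights of nonzero rational semi-invariants.

Evaluating $f$ at a general point shows that every such weight is trivial on $H$. Conversely, suppose $\chi|_H=1$, and choose $v\in V^\circ$ with $G_v=H$. Then $gv\mapsto\chi(g)$ is a regular function on the closed orbit $Gv$. By complete reducibility, it extends to a polynomial semi-invariant on $V$ of weight $\chi$. This proves the formula for $\operatorname{Cl}(X)$.

Scaling on $V\times V^*$ gives a nonnegative grading of $A=\mathbb C[X]$ with $A_0=\mathbb C$. The polynomial semi-invariant just constructed may be replaced by any of its nonzero homogeneous components. Hence every class on $X$ contains an effective divisor $D$ that is stable under scaling, and its ideal $I=\Gamma(X,\mathcal O(-D))\subset A$ is homogeneous. If the class is Cartier, then $I/A_{>0}I$ is one-dimensional. By the graded Nakayama lemma $I$ is principal, so the class is zero. ∎

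**Proof of (b) and (c).** The group $G_{\rm ab}$ is diagonalizable with character group $\widehat G$. So $\widehat G$ is finitely generated, and it is finite exactly when $G_{\rm ab}$ is finite. Since $H$ is finite, Proposition 4 embeds $\operatorname{Cl}(X)$ in $\widehat G$ with finite index. As Cartier divisors are principal,

$$X\text{ is }\mathbb Q\text{-factorial}\iff\operatorname{Cl}(X)\text{ is torsion}\iff G_{\rm ab}\text{ is finite}.$$

If $G$ is perfect, then $\operatorname{Cl}(X)=0$, so the normal domain $\mathbb C[X]$ is factorial. ∎

This completes the proof of the Theorem.

## 5. Complements

**Sharpness.** The action of $\{\pm1\}$ on $\mathbb C^k$ is $k$-large, and $X=\mathbb C^{2k}/\{\pm1\}$. The exceptional divisor of the blow-up of the vertex has discrepancy $k-1$. So the bound in (a) is sharp for every $k\ge2$.

**Nonlinear actions.** Sections 2 and 3 use the linearity of $V$ only in the notation. They apply equally to a $k$-large action on a smooth irreducible affine variety $V$, with $T^*V$ in place of $V\times V^*$. So they also reprove the terminality statement of [FL, Theorem 1.1].

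**Symplectic resolutions.** We also recover the application [BS, Corollary 1.3], for 2-large $V$.

**Corollary.** *If $G_{\rm ab}$ is finite and $G$ acts nontrivially on $V$, then $X$ has no symplectic resolution.*

*Proof.* A symplectic resolution is crepant, so by (a) it has no exceptional divisor. The exceptional locus of a birational morphism to a normal $\mathbb Q$-factorial variety has pure codimension one [De, 1.40]. So by (b) the resolution is an isomorphism, and $X$ is smooth.

The graded ring $\mathbb C[X]$ is then a polynomial ring on homogeneous elements $x_1,\dots,x_{2n}$ of positive degree, and $\omega^n$ is a nonzero constant times $dx_1\wedge\dots\wedge dx_{2n}$. Since $\omega$ has weight $2$, every $x_i$ has degree $1$.

Restricting to $V\times\{0\}\subset N$ shows that $\mathbb C[V]^G$ is generated by linear forms. Hence every fibre of $\pi$ contains a fixed point. By (L), $G$ acts trivially on $V^\circ$, and so on $V$. This is a contradiction. ∎
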